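\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}
\def\Ncal{{\mathcal N}}
\def\Ocal{{\mathcal O}}
\def\Ucal{{\mathcal U}}
\def\Vcal{{\mathcal V}}

\newcommand\ch{\operatorname{ch}}
\newcommand\td{\operatorname{td}}
\newcommand\pr{\operatorname{pr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\sHom{\mathcal{H}\mathit{om}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Complete surfaces in the configuration space of a K3 surface]
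{Complete Surfaces in the Configuration Space \\ of Two Points on a K3 Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $S$ is a complex K3 surface of Picard number one whose degree is
twice a square, then a general point of $S\times S$ lies on a complete surface
disjoint from the diagonal. For these degrees this answers a question of Chen,
Gounelas and Ottem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $F(X,n)\subset X^n$ be the
configuration space of $n$ distinct ordered points on $X$. A complete subvariety of
$F(X,2)$ is a closed subvariety of $X\times X$ that misses the diagonal $\Delta$.
If $X$ is a surface there are always complete curves in $F(X,2)$, such as the
product of a curve and a point outside it. Complete surfaces are harder to come by.
The evident examples are the product of two disjoint curves and the graph of an
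automorphism without fixed points. Both occur for K3 surfaces of Picard number two,
the latter by a theorem of Oguiso \cite{Og}. Neither occurs for a K3 surface of
Picard number one.

Chen, Gounelas and Ottem proved in \cite{C-G-O} that $F(C,n)$ is covered by
complete curves for every curve $C$ of genus at least two, and went on to study
when $F(X,n)$ contains, or is covered by, complete subvarieties of the same
dimension as $X$. For a K3 surface $S$ with holomorphic $2$-form $\sigma$ they
observed (loc.\ cit., Lemma 5.6) that two morphisms $f,g\colon T\to S$ from a smooth
projective variety which agree at no point satisfy
\begin{equation}\label{antisymplectic}
f^*\sigma+g^*\sigma=0.
\end{equation}
From this they deduced that $F(S,n)$ contains no complete surface if $S$ has Picard
number one and $n\ge 3$. They left open whether $F(S,2)$ contains a complete surface
when $S$ is very general (loc.\ cit., \S5.1). We refer to \cite{L-O} for the related
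problem of the positivity of the diagonal.

We show that the answer is yes in the degrees $2,8,18,32,\ldots$. More precisely,
suppose that $\Pic S=\ZZ H$ with $H$ ample and $H^2=2m^2$ for some integer $m\ge1$.
Then every point of a dense Zariski open subset of $F(S,2)$ lies on a complete
surface contained in $F(S,2)$ (Theorem \ref{main}). This applies for instance to the
very general double plane and to the very general intersection of three quadrics in
$\PP^5$. Our method does not reach the other degrees, and for them the question
remains open.

The second section collects what we need about twisted sheaves. In the third section
we realize $S$ in two ways as a moduli space of twisted vector bundles, $E_x$ and
$F_y$, of one and the same rank on an auxiliary double plane $Y$. Our surfaces
consist of the pairs $(x,y)$ for which there is a homomorphism $E_x\to F_y$ whose
determinant defines a given curve on $Y$. In the fourth section we find, by the
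Grothendieck-Riemann-Roch theorem, that their class is a multiple of
\begin{equation}\label{zeta}
\zeta=2(p_1+p_2)+\frac{10}{m^2}H_1H_2-[\Delta],
\end{equation}
where $p_i$ and $H_i$ are the pullbacks of the class of a point and of $H$ from the
$i$-th factor. We have $\zeta\cdot[\Delta]=4+20-24=0$, and as the surfaces come from
the fibres of a morphism this forces the general one to miss $\Delta$. The
determinant map we use is modelled on the Lagrangian fibrations of Hilbert schemes
that Markushevich \cite{Ma} and Sawon \cite{Sa} obtained from twisted Fourier-Mukai
transforms.

\section{Twisted sheaves of minimal rank}

We work over $\CC$. For a K3 surface $Y$ we write elements of $H^*(Y,\QQ)$ as
triples $u=(u_0,u_2,u_4)$, call $u_0$ the \emph{rank} of $u$, and use the Mukai
pairing
$$
\langle u,u'\rangle=u_2\cdot u_2'-u_0u_4'-u_4u_0'.
$$
The class of a point is $p_Y=(0,0,1)$, so that $\sqrt{\td_Y}=1+p_Y$. Multiplication
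by $e^\beta$ is an isometry for every $\beta\in H^2(Y,\QQ)$. Given
$B\in H^2(Y,\QQ)$ we let $\widetilde H(Y,B,\ZZ)$ be the lattice $H^*(Y,\ZZ)$ with the
weight two Hodge structure whose $(2,0)$-part is spanned by
$e^B\sigma_Y=(0,\sigma_Y,B\cdot\sigma_Y)$, where $\sigma_Y$ is a non-zero holomorphic
$2$-form. The integral classes orthogonal to $e^B\sigma_Y$ form a sublattice $N(Y,B)$.

A rational class $B$ of degree two on a smooth projective variety determines a
Brauer class $\alpha_B$. Huybrechts and Stellari \cite[\S1]{H-S1} define a Chern
character $\ch^B$ for $\alpha_B$-twisted coherent sheaves. It is additive, compatible
with tensor products and pullbacks, and equal to the usual one for $B=0$. For a
locally free sheaf it is the Chern character of a $C^\infty$ bundle obtained by
rescaling the transition functions. On a K3 surface we put
$v(E)=\ch^B(E)\sqrt{\td_Y}$.

The following facts are due to Mukai \cite{Mu} in the untwisted case and to Yoshioka
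\cite{Yo} and Huybrechts and Stellari \cite{H-S1} in general. For the results of
\cite{Yo} in the present conventions see \cite{H-S2}.

\begin{proposition}\label{known}
Let $Y$ be a projective K3 surface and $B\in H^2(Y,\QQ)$.

i) For $\alpha_B$-twisted coherent sheaves $E$ and $F$ we have $v(E)\in N(Y,B)$,
$$
\chi(E,F)=-\langle v(E),v(F)\rangle\quad\text{and}\quad
\Ext^i(E,F)\cong\Ext^{2-i}(F,E)^\vee .
$$

ii) Let $w\in N(Y,B)$ be primitive, isotropic and of positive rank. The moduli space
$M$ of $\alpha_B$-twisted sheaves $E$ with $v(E)=w$ that are stable for a generic
polarization is a projective K3 surface. For a suitable $B'\in H^2(M,\QQ)$ there is an
$\alpha_{B'+B}$-twisted universal sheaf $\Ucal$ on $M\times Y$, and the class
$\ch^{B'+B}(\Ucal)\sqrt{\td_{M\times Y}}$, viewed as a correspondence, induces a
bijective isometry $\Phi\colon H^*(M,\ZZ)\to H^*(Y,\ZZ)$ with $\Phi(p_M)=w$.
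\end{proposition}

For the rest of this section we fix $Y$, $B$ and an integer $r\ge2$ that divides the
rank of every element of $N(Y,B)$. Then $r$ divides the rank of every
$\alpha_B$-twisted sheaf. The next lemma is a standard consequence of this (cf.\
\cite{Ho-St} and \cite{Yo}).

\begin{lemma}\label{minimal}
Let $E$ and $F$ be torsion free $\alpha_B$-twisted sheaves of rank $r$.

i) Every non-zero homomorphism $E\to F$ is injective.

ii) We have $v(E)^2\ge-2$.

iii) If $v(E)^2=0$ then $E$ is locally free.
\end{lemma}
\begin{proof}
The image of a non-zero homomorphism has positive rank, hence rank $r$. Its kernel is
therefore torsion and so zero, which proves i). It follows that the finite
dimensional algebra $\End(E)$ has no zero divisors and thus equals $\CC$. By Serre
duality $-v(E)^2=\chi(E,E)\le2$, which is ii). For iii), let $\ell$ be the length of
$E^{\vee\vee}/E$. Then $v(E^{\vee\vee})=v(E)+\ell p_Y$ has square $-2r\ell$. As
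$r\ge2$, part ii) applied to $E^{\vee\vee}$ gives $\ell=0$.
\end{proof}

For a locally free twisted sheaf $E$ of rank $n>0$ on a smooth projective variety,
$E^{\otimes n}\otimes(\det E)^{-1}$ is an ordinary vector bundle. We let $\nu(E)$ be
the $n$-th root, with constant term $n$, of its Chern character. This is a sum of
rational Hodge classes and has no component in $H^2$. It is multiplicative for tensor
products and equal to $1$ in rank one, and dualizing multiplies its component in
$H^{2i}$ by $(-1)^i$. The (twisted or ordinary) Chern character of $E$ equals
$e^{c_1/n}\nu(E)$, where $c_1$ is its component in $H^2$.

An isotropic vector $w$ of rank $r$ can be written as $w=re^\beta$ with
$\beta\in H^2(Y,\QQ)$. If $u\in H^*(Y,\QQ)$ is orthogonal to $w$ then
\begin{equation}\label{jw}
e^{-\beta}u=(u_0,j_w(u),0),\qquad\text{where }j_w(u):=u_2-u_0\beta .
\end{equation}
Thus $j_w\colon w^\perp\to H^2(Y,\QQ)$ preserves the pairings and has kernel $\QQ w$.
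The following description of the universal sheaf goes back to Mukai \cite{Mu} (see
also \cite{Bu}). We give the proof since the signs will matter.

\begin{proposition}\label{kernel}
Let $w\in N(Y,B)$ be primitive and isotropic of rank $r$, and let $M$ and $\Ucal$ be
as in Proposition \ref{known}. Then $\Ucal$ is locally free and
$$
\nu(\Ucal)(1+p_M)(1+p_Y)=r+\kappa_w+\frac1r\,p_Mp_Y
$$
for a class $\kappa_w\in H^2(M,\QQ)\otimes H^2(Y,\QQ)$. This class induces a Hodge
isometry $k_w\colon H^2(M,\QQ)\to H^2(Y,\QQ)$, and
$$
k_w\bigl(H^2(M,\ZZ)\bigr)=j_w\bigl(w^\perp\cap H^*(Y,\ZZ)\bigr).
$$
\end{proposition}
\begin{proof}
The sheaf $\Ucal$ is flat over $M$ and its fibres are locally free by Lemma
\ref{minimal}, so it is locally free. Its twisted Chern character is
$e^{\beta'+\beta}\nu(\Ucal)$, where $w=re^\beta$ and $\beta'\in H^2(M,\QQ)$. Hence the
class $\nu(\Ucal)(1+p_M)(1+p_Y)$ induces the isometry
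$\Psi=e^{-\beta}\circ\Phi\circ e^{-\beta'}$, and $\Psi(p_M)=(r,0,0)$.

The restriction of this class to $M\times\{\mathrm{pt}\}$ has the form $(r,0,t)$.
Computing the rank of $\Psi(u)$ we get
$\langle\Psi(u),p_Y\rangle=\langle u,(r,0,t)\rangle$ for all $u$, so that
$\Psi(r,0,t)=p_Y$. Since $p_Y$ is isotropic we have $t=0$ and $\Psi(1)=p_Y/r$. Thus
$\Psi$ maps $H^0\oplus H^4$ onto $H^0\oplus H^4$, and therefore restricts to an
isometry $k_w$ between the orthogonal complements $H^2$. This gives the formula, and
$k_w$ respects the Hodge structures because $\kappa_w$ is a Hodge class.

Finally, $\Phi$ maps $H^2(M,\ZZ)\oplus\ZZ p_M$, the orthogonal complement of $p_M$,
onto $w^\perp\cap H^*(Y,\ZZ)$. For $x\in H^2(M,\ZZ)$ we have
$\Phi(x)=e^\beta k_w(x)+(\beta'\cdot x)w$, and hence $j_w(\Phi(x))=k_w(x)$.
\end{proof}

\section{Two moduli spaces on a double plane}

From now on $S$ is a K3 surface with $\Pic S=\ZZ H$, where $H$ is ample and
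$H^2=2m^2$, and we put $r=3m$. Primitive vectors of given square in the K3 lattice
form a single orbit under its isometry group (see \cite[Ch.~14]{Hu}). So
$H^2(S,\ZZ)$ has two mutually orthogonal hyperbolic planes as direct summands, with
standard bases $e,f$ and $e',f'$, such that $H=e+m^2f$. We put
$$
b=mf+e'+f',\qquad\text{so that}\qquad b^2=2,\quad b\cdot H=m.
$$
Let $\Lambda=\widetilde H(S,b/3,\ZZ)$ and $N=N(S,b/3)$, and consider the following
vectors of $\Lambda$:
$$
w_0=(3m,\,mb+H,\,m),\qquad w_1=(0,0,1),\qquad w_2=(9,3b,1),\qquad z=(3,b,0).
$$
We shall also use the isometric embedding
$$
\iota\colon H^2(S,\QQ)\to\Lambda\otimes\QQ,\qquad
\iota(x)=e^{b/3}x=(0,\,x,\,x\cdot b/3).
$$
Its image is orthogonal to $w_1$ and $w_2$, and $\iota(\sigma)$ spans the $(2,0)$-part
of $\Lambda$.

\begin{lemma}\label{lattice}
i) The vectors $w_0,w_1,w_2$ are primitive and isotropic, and they and $z$ lie in
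$N$. We have $w_2-w_1=3z$, $z^2=2$ and $\langle w_1,w_2\rangle=-9$.

ii) We have $\langle w_0,N\rangle\subseteq r\ZZ$ and
$\langle w_0,w_1\rangle=\langle w_0,w_2\rangle=-r$.

iii) For $i=1,2$ we have
$\iota(H^2(S,\ZZ))+\QQ w_i=(w_i^\perp\cap\Lambda)+\QQ w_i$.
\end{lemma}
\begin{proof}
An integral vector $u$ lies in $N$ if and only if $u_2-u_0b/3$ is orthogonal to
$\sigma$, that is, is a rational multiple of $H$. Looking at the coefficient of $e'$ we
see that $3$ then divides $u_0$. Hence $z$, $(0,H,0)$ and $w_1$ form a basis of $N$. In
this basis $w_0=mz+(0,H,0)+mw_1$ and $w_2=3z+w_1$. Together with
$(mb+H)^2=6m^2$ and $b^2=2$ this gives i). The pairings of $w_0$ with the three basis
vectors are $0$, $3m^2$ and $-3m$, which gives ii).

Part iii) is clear for $i=1$. For $x\in H^2(S,\ZZ)$ the vector
$$
\iota(x)-\frac{x\cdot b}{3}\,w_2=\bigl(-3\,x\cdot b,\ x-(x\cdot b)b,\ 0\bigr)
$$
is integral. So $\iota$ induces an isometric embedding of $H^2(S,\ZZ)$ in
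$(w_2^\perp\cap\Lambda)/\ZZ w_2$. Both are integral lattices of rank $22$ and the first
is unimodular, so the embedding is onto.
\end{proof}

\begin{lemma}\label{double plane}
There are a K3 surface $Y$ with $\Pic Y=\ZZ h$, where $h$ is ample and $h^2=2$, a class
$B\in H^2(Y,\QQ)$ and a Hodge isometry $\Lambda\cong\widetilde H(Y,B,\ZZ)$ with the
following properties. The rank of every element of $N(Y,B)$ is divisible by $r$, the
images of $w_1$ and $w_2$ have rank $r$, and the image of $w_2-w_1$ has the form
$(0,3h,*)$.
\end{lemma}
\begin{proof}
As $\Lambda$ is even and unimodular there is an isotropic $w'\in\Lambda$ with
$\langle w_0,w'\rangle=-1$. Then $\Lambda=\ZZ w'\oplus\Lambda_0\oplus\ZZ w_0$, where the
orthogonal complement $\Lambda_0$ of $w'$ and $w_0$ is a copy of the K3 lattice. In
this proof we write triples with respect to this decomposition. The pairing again has
the form of the Mukai pairing, and the first coordinate of $u$ is
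$-\langle u,w_0\rangle$.

Since $w_0\in N$ we have $\iota(\sigma)=(0,\sigma',c)$, with $\sigma'\cdot\sigma'=0$ and
$\sigma'\cdot\overline{\sigma'}>0$. By the surjectivity of the period map
\cite[Ch.~7]{Hu} there is a complex K3 surface $Y$ with a marking
$H^2(Y,\ZZ)=\Lambda_0$ for which $\sigma_Y=\sigma'$. Write $w_1=(r,rB,*)$. The relation
$\langle w_1,\iota(\sigma)\rangle=0$ says that $c=B\cdot\sigma_Y$, and so
$\Lambda=\widetilde H(Y,B,\ZZ)$ as Hodge structures.

The lattice $N\cap w_0^\perp$ has rank two and consists of the vectors $(0,x,s)$ with
$x\in\Pic Y$ and $s\in\ZZ$, so $\Pic Y$ has rank one. It contains $z=(0,h,*)$, and
$h^2=z^2=2$. Hence $Y$ is projective and $h$ generates $\Pic Y$. After replacing the
marking by its negative if necessary, $h$ is ample. The statements about ranks follow
from Lemma \ref{lattice} ii).
\end{proof}

We identify $\Lambda$ with $\widetilde H(Y,B,\ZZ)$; from here on ranks and triples refer
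to $Y$. Since $r\ge3$, the results of the previous section apply to $w_1$ and $w_2$. We
denote the two moduli spaces by $S_1$ and $S_2$ and abbreviate $\kappa_{w_i}$,
$k_{w_i}$, $j_{w_i}$ to $\kappa_i$, $k_i$, $j_i$. Let $\rho(x)=x-(x\cdot h)h$ be the
reflection of $H^2(Y,\QQ)$ in $h$.

\begin{proposition}\label{two moduli}
There are Hodge isometries $a_i\colon H^2(S,\ZZ)\to H^2(S_i,\ZZ)$ for $i=1,2$ such that
$k_2a_2=\rho\,k_1a_1$. In particular $S_1$ and $S_2$ have Picard number one.
\end{proposition}
\begin{proof}
The map $j_i\iota\colon H^2(S,\QQ)\to H^2(Y,\QQ)$ is an isometry taking $\sigma$ to
$\sigma_Y$. By Lemma \ref{lattice} iii) and Proposition \ref{kernel} it maps
$H^2(S,\ZZ)$ onto $k_i(H^2(S_i,\ZZ))$. We put $a_i=k_i^{-1}j_i\iota$.

It remains to show that $j_2(u)=\rho(j_1(u))$ whenever $u$ is orthogonal to both $w_1$
and $w_2$. Write $w_i=re^{\beta_i}$, so that $\beta_2-\beta_1=3h/r$, and put
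$x=j_1(u)$. The vectors $e^{-\beta_1}u=(u_0,x,0)$ and $e^{-\beta_1}w_2=(r,3h,9/r)$ are
orthogonal, which means that $x\cdot h=3u_0/r$. By (\ref{jw}) we get
$j_2(u)=x-u_0(\beta_2-\beta_1)=x-(x\cdot h)h$.
\end{proof}

\section{The fibres of the determinant map}

Let $\Ecal$ on $S_1\times Y$ and $\Fcal$ on $S_2\times Y$ be the universal sheaves and
let $E_x$ and $F_y$ be their fibres over $x\in S_1$ and $y\in S_2$. These are locally
free of rank $r$. We first show that the dimension of $\Hom(E_x,F_y)$ never jumps.

\begin{lemma}\label{vanishing}
For all $x\in S_1$ and $y\in S_2$ we have $\Ext^i(E_x,F_y)=0$ for $i>0$ and
$\dim\Hom(E_x,F_y)=9$.
\end{lemma}
\begin{proof}
Put $E=E_x$ and $F=F_y$. If $G$ is a torsion free $\alpha_B$-twisted sheaf of rank $r$
then $\det(G^{\vee\vee})\otimes(\det E)^{-1}$ is an ordinary line bundle. We write its
class as $d(G)h$, so that $v(G)-w_1=(0,d(G)h,*)$. We have $d(E)=0$ and $d(F)=3$. A
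non-zero homomorphism $G_1\to G_2$ of such sheaves is injective by Lemma \ref{minimal},
and its determinant shows that $d(G_1)\le d(G_2)$. If equality holds and $G_1$ is
locally free, then the determinant vanishes nowhere, so that $G_1\to G_2^{\vee\vee}$,
and with it $G_1\to G_2$, is an isomorphism.

In particular $\Hom(F,E)=0$, and so $\Ext^2(E,F)=0$. Suppose that $\Ext^1(E,F)\ne0$. By
Serre duality there is then a non-split extension
$$
0\to E\to G\to F\to0 .
$$
We have $\chi(G,G)=-(w_1+w_2)^2=18$, so $G$ has a non-scalar endomorphism. Subtracting
an eigenvalue at some point we obtain a non-zero endomorphism whose determinant, being
constant, is zero. Its kernel and its image are subsheaves of $G$ of rank $r$, and their
values of $d$ add up to $3$. Saturating one of them we find a subsheaf $G'\subset G$ of
rank $r$ with $d(G')\ge2$ such that $G''=G/G'$ is torsion free. Then
$d(G'')=3-d(G')\le1$.

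The subsheaves $E$ and $G'$ are saturated, distinct and of the same rank, so the map
$E\to G''$ is non-zero and $d(G'')\ge0$. If $d(G'')=0$ this map is an isomorphism and
the extension splits. Therefore $d(G')=2$ and $d(G'')=1$. The vector
$v(G')-v(G'')=(0,h,*)$ now has square $2$, while $v(G')+v(G'')$ has square $-18$. Hence
$v(G')^2+v(G'')^2=-8$, which contradicts Lemma \ref{minimal} ii).

Thus the higher Ext groups vanish and $\dim\Hom(E,F)=-\langle w_1,w_2\rangle=9$.
\end{proof}

In the sheaf $\sHom(\Ecal,\Fcal)$ on $S_1\times S_2\times Y$ the twists coming from $Y$
cancel, so that it is an ordinary vector bundle locally over $S_1\times S_2$. By the
lemma and cohomology and base change its direct image $\Vcal$ on $S_1\times S_2$ is a
locally free twisted sheaf of rank $9$ with fibres $\Hom(E_x,F_y)$. Let
$$
q\colon W\to S_1\times S_2
$$
be the Severi-Brauer scheme of lines in $\Vcal$. It is a smooth projective variety of
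dimension $12$ and carries a tautological twisted line bundle $\Lcal\subset q^*\Vcal$.
On $W\times Y$ we have the \emph{ordinary} vector bundle
$$
\Hcal=\sHom(\Lcal\otimes\Ecal,\Fcal),
$$
where we suppress pullbacks, together with its tautological section. The determinant of
this section is a section of the ordinary line bundle
$\det\Fcal\otimes\det(\Lcal\otimes\Ecal)^{-1}$. As $H^1(Y,\Ocal_Y)=0$, that line bundle
has the form $\Ncal\boxtimes\Ocal_Y(3h)$ for a line bundle $\Ncal$ on $W$. By Lemma
\ref{minimal} i) the determinant does not vanish identically on any fibre of
$W\times Y\to W$. Since $h^0(Y,\Ocal_Y(3h))=11$, it defines a morphism
$$
\delta\colon W\to|3h|=\PP^{10},\qquad\text{with }\delta^*\Ocal(1)=\Ncal .
$$
The restriction of $\Ncal$ to a fibre $\PP^8$ of $q$ is $\Ocal(r)$. In particular
$\delta$ is finite on the fibres of $q$.

We put $\xi=c_1(\Ncal)/r$. On $S_1\times S_2$ we have the pullbacks $p_i$ of the point
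classes, the pullbacks of the classes $h_i=k_i^{-1}(h)\in\Pic S_i\otimes\QQ$, which
satisfy $h_i^2=2p_i$, and the class
\begin{equation}\label{kappa}
\kappa=\sum_j k_1^{-1}(y_j)\otimes k_2^{-1}(y_j^\vee),
\end{equation}
where $(y_j)$ and $(y_j^\vee)$ are dual bases of $H^2(Y,\QQ)$.

\begin{proposition}\label{segre}
i) We have $q_*(\xi^9)=-3(h_1+h_2)$ and $q_*(\xi^{10})=p_1+p_2+\kappa+9h_1h_2$.

ii) The classes $-h_1$ and $-h_2$ are ample on $S_1$ and $S_2$.
\end{proposition}
\begin{proof}
The bundle $\Hcal$ has rank $r^2$ and first Chern class $r(r\xi+3h)$, so
$$
\ch(\Hcal)=e^{\xi+3h/r}\,\nu(\Ecal^\vee)\,\nu(\Fcal).
$$
By Proposition \ref{kernel} the components of $\nu(\Ecal)$ have degrees divisible by
four, and hence $\nu(\Ecal^\vee)=\nu(\Ecal)$. The direct image of $\Hcal$ on $W$ is the
ordinary vector bundle $V=q^*\Vcal\otimes\Lcal^{-1}$, and the higher direct images
vanish by Lemma \ref{vanishing}. We apply the Grothendieck-Riemann-Roch theorem to
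$W\times Y\to W$. Using $\td_Y=(1+p_Y)^2$ and Proposition \ref{kernel} we obtain
$\ch(V)=e^\xi q^*\gamma$, where
$$
\gamma=(1-p_1)(1-p_2)\int_Y\Bigl(1+\frac{3h}{r}+\frac{9p_Y}{r^2}\Bigr)
\Bigl(r+\kappa_1+\frac{p_1p_Y}{r}\Bigr)\Bigl(r+\kappa_2+\frac{p_2p_Y}{r}\Bigr).
$$
The transpose of the isometry $k_i$ is its inverse, so $\int_Y\kappa_ih=h_i$ and
$\int_Y\kappa_1\kappa_2=\kappa$. The integral therefore equals
$9+3(h_1+h_2)+\kappa+p_1+p_2$, and the components of $\gamma$ in $H^2$ and $H^4$ are
$$
\gamma_1=3(h_1+h_2),\qquad\gamma_2=\kappa-8(p_1+p_2).
$$

Let $c_i\in H^{2i}(S_1\times S_2,\QQ)$ be the Chern classes attached to the character
$\gamma$ by Newton's formulas, so that $c_1=\gamma_1$ and $c_2=\gamma_1^2/2-\gamma_2$.
If $t_1,\ldots,t_9$ are the Chern roots of $V$ then the $q^*c_i$ are the elementary
symmetric functions of the $t_j-\xi$. The inclusion $\Lcal\subset q^*\Vcal$ is a nowhere
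vanishing section of $V$, and so
$$
0=c_9(V)=\xi^9+q^*c_1\,\xi^8+q^*c_2\,\xi^7+\cdots .
$$
As $\xi$ restricts to the hyperplane class on the fibres of $q$ we have $q_*(\xi^8)=1$,
and lower powers of $\xi$ push forward to zero. It follows that $q_*(\xi^9)=-c_1$ and
$$
q_*(\xi^{10})=c_1^2-c_2=\tfrac12\gamma_1^2+\gamma_2
=9(p_1+p_2+h_1h_2)+\kappa-8(p_1+p_2).
$$
This proves i).

For ii), let $A$ be an ample curve on $S_1$. Since $\xi$ is nef, its ninth power has
non-negative degree on $q^{-1}(A\times\{\mathrm{pt}\})$. By i) this degree is
$-3h_1\cdot A$. As $h_1\ne0$ and $S_1$ has Picard number one, $-h_1$ is ample. The same
argument applies to $h_2$.
\end{proof}

\begin{proposition}\label{class}
There are isomorphisms $S\cong S_1$ and $S\cong S_2$ under which $q_*(\xi^{10})$
becomes the class $\zeta$ of {\rm(\ref{zeta})}.
\end{proposition}
\begin{proof}
Let $a_1$ and $a_2$ be as in Proposition \ref{two moduli}. The class $k_1a_1(H)$ is a
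rational Hodge class of square $2m^2$ on $Y$, so it equals $\epsilon mh$ with
$\epsilon=\pm1$. Then $k_2a_2(H)=-\epsilon mh$. The Hodge isometries $-\epsilon a_1$ and
$\epsilon a_2$ thus take $H$ to $-mh_1$ and $-mh_2$, which are ample by Proposition
\ref{segre}. By the global Torelli theorem \cite[Ch.~7]{Hu} they are induced by
isomorphisms, which we use to identify $S_1$ and $S_2$ with $S$.

With these identifications $h_i=-H_i/m$ and $k_2=-\rho\,k_1$. Hence $k_2^{-1}k_1$ is
minus the reflection in $H$, that is,
$$
k_2^{-1}k_1(x)=-x+\frac{x\cdot H}{m^2}\,H .
$$
In (\ref{kappa}) take $y_j=k_1(x_j)$ for a basis $(x_j)$ of $H^2(S,\QQ)$. Since
$[\Delta]=p_1+p_2+\sum_jx_j\otimes x_j^\vee$, we find
$$
\kappa=p_1+p_2-[\Delta]+\frac{1}{m^2}H_1H_2 .
$$
Substituting this in Proposition \ref{segre} i) gives $\zeta$.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a complex K3 surface with $\Pic S=\ZZ H$ and $H^2=2m^2$ for an integer
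$m\ge1$. Then $F(S,2)$ has a dense Zariski open subset each of whose points lies on a
complete surface contained in $F(S,2)$. There is no complete subvariety of larger
dimension in $F(S,2)$.
\end{theorem}
\begin{proof}
We begin with the last statement. A prime divisor on $S\times S$ has class
$n_1H_1+n_2H_2$ with $n_1,n_2\ge0$ not both zero. The restriction of this class to
$\Delta$ is non-zero, so the divisor meets $\Delta$.

We view $W$ as a $\PP^8$-bundle over $S\times S$ by means of Proposition \ref{class}.
Since $\zeta\cdot p_2=1$ we have $\xi^{10}\ne0$, and so $\delta\colon W\to\PP^{10}$ is
surjective. On the other hand $W_\Delta=q^{-1}(\Delta)$ is a projective variety of
dimension $10$, and as $[\Delta]^2=c_2(S)=24$ we have
$$
\xi^{10}\cdot[W_\Delta]=\zeta\cdot[\Delta]=4+\frac{10}{m^2}\cdot2m^2-24=0.
$$
Hence $\delta(W_\Delta)$ is a proper closed subset of $\PP^{10}$. Let $U$ be its
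complement. Then $\delta^{-1}(U)$ is a non-empty open subset of $W$, and as $q$ is
smooth, $q(\delta^{-1}(U))$ is a non-empty open subset of $F(S,2)$.

Take a point $t\in\delta^{-1}(U)$ and an irreducible component $T$ through $t$ of the
fibre of $\delta$. Then $T$ is projective, has dimension at least $12-10=2$, and does
not meet $W_\Delta$. Since $\delta$ is finite on the fibres of $q$, the map $q$ is finite
on $T$. So $q(T)$ is a complete subvariety of $F(S,2)$ through $q(t)$ of dimension at
least two, and by the first paragraph it is a surface.
\end{proof}

\begin{corollary}
i) For every $m\ge1$ the space $F(S,2)$ contains a complete surface for all $S$ in a
dense Zariski open subset of the moduli space of primitively polarized K3 surfaces of
degree $2m^2$.

ii) For $S$ as in the theorem, a general point of the Hilbert scheme $S^{[2]}$ lies on
a complete Lagrangian surface that is disjoint from the divisor of non-reduced
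subschemes.
\end{corollary}
\begin{proof}
For i), take a family of polarized K3 surfaces over an irreducible variety $P$ that
dominates the moduli space. The two-dimensional closed subschemes of the squares of its
fibres that miss the diagonal are parametrized by an open subscheme of a relative Hilbert
scheme, which is a countable union of schemes of finite type over $P$. By the theorem
their images contain the very general point of $P$, so one of them contains a dense open
subset.

For ii), take the images of the surfaces of the theorem under the \'etale map
$F(S,2)\to S^{[2]}$. The symplectic form pulls back to $\pr_1^*\sigma+\pr_2^*\sigma$,
which vanishes on a resolution of each of them by (\ref{antisymplectic}).
\end{proof}

\begin{remark}
The restriction on the degree is built into the method. Suppose that the construction
can be carried out with some class $D$ on a K3 surface $Y$ in the place of $3h$, and with
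$k_2^{-1}k_1$ again equal to minus the reflection in $H$. The computation of Proposition
\ref{segre} then gives $D^2-18$ for the intersection number with the diagonal, so we
need $D^2=18$. But $k_1^{-1}(D)$ is a rational multiple of $H$, and this forces $H^2$ to
be twice a square. We do not know whether $F(S,2)$ contains a complete surface when $S$
is a very general quartic.
\end{remark}

\begin{thebibliography}{C-G-O}

\bibitem[Bu]{Bu} N.~Buskin, \emph{Every rational Hodge isometry between two K3 surfaces
is algebraic}, J. Reine Angew. Math. \textbf{755} (2019), 127--150.

\bibitem[C-G-O]{C-G-O} X.~Chen, F.~Gounelas, J.~C.~Ottem, \emph{Complete subvarieties in
configuration spaces}, arXiv:2612.46231.

\bibitem[Ho-St]{Ho-St} N.~Hoffmann, U.~Stuhler, \emph{Moduli schemes of generically
simple Azumaya modules}, Doc. Math. \textbf{10} (2005), 369--389.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Studies in
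Advanced Mathematics 158, Cambridge University Press, 2016.

\bibitem[H-S1]{H-S1} D.~Huybrechts, P.~Stellari, \emph{Equivalences of twisted K3
surfaces}, Math. Ann. \textbf{332} (2005), 901--936.

\bibitem[H-S2]{H-S2} D.~Huybrechts, P.~Stellari, \emph{Proof of C\u{a}ld\u{a}raru's
conjecture}, in: Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. 45 (2006),
31--42.

\bibitem[L-O]{L-O} B.~Lehmann, J.~C.~Ottem, \emph{Positivity of the diagonal}, Adv.
Math. \textbf{335} (2018), 664--695.

\bibitem[Ma]{Ma} D.~Markushevich, \emph{Rational Lagrangian fibrations on punctual
Hilbert schemes of K3 surfaces}, Manuscripta Math. \textbf{120} (2006), 131--150.

\bibitem[Mu]{Mu} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in:
Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res. Stud. Math.
11 (1987), 341--413.

\bibitem[Og]{Og} K.~Oguiso, \emph{Free automorphisms of positive entropy on smooth
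K\"ahler surfaces}, in: Algebraic geometry in East Asia, Taipei 2011, Adv. Stud. Pure
Math. 65 (2015), 187--199.

\bibitem[Sa]{Sa} J.~Sawon, \emph{Lagrangian fibrations on Hilbert schemes of points on
K3 surfaces}, J. Algebraic Geom. \textbf{16} (2007), 477--497.

\bibitem[Yo]{Yo} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective
variety}, in: Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. 45 (2006),
1--30.

\end{thebibliography}

\end{document}
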